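\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mn}{\mathbb{C}^{n\times n}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\zt}{\zeta}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Lifting theorems for $\mu$-synthesis]{Lifting theorems for $\mu$-synthesis:\\
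arbitrary data and arbitrary block structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali reduced Nevanlinna--Pick interpolation for the structure
$E=\{[w]\oplus zI_{n-1}\}$ to interpolation in a bounded domain $\E_n\subset\C^{2n-1}$,
for data lying off a hypersurface. We treat all data. The optimal value of the matricial
problem always equals that of a problem in $\C^{2n-1}$ with explicit linear conditions on
the first $n-1$ derivatives at the nodes. At the optimal value itself, no conditions imposed
node by node can decide solvability. We also extend the reduction for generic data to
every complex block structure.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{S:intro}

We study the passage from a matricial interpolation problem to its quotient by a group
of similarities. For a linear subspace $E\subseteq\Mn$, $n\geq2$, Doyle's
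\emph{structured singular value} \cite{Doyle} and its unit ball are
\[
 \mu_E(A):=\big(\inf\{\|\Delta\|:\Delta\in E,\ \det(I-A\Delta)=0\}\big)^{-1},\qquad
 \Omega_E:=\{A:\mu_E(A)<1\}.
\]
Fix distinct nodes $\zt_1,\dots,\zt_M$ in the unit disc $\D$ and matrices $W_1,\dots,W_M\in\Mn$.
An \emph{interpolant} is a holomorphic map $F:\D\to\Mn$ with $F(\zt_j)=W_j$ for all $j$.
Robust control leads to two questions:
\begin{itemize}
\item[$(*)$] \emph{Is there an interpolant with values in $\Omega_E$?}
\item[$(**)$] \emph{What is the infimum of $\sup_{\D}\mu_E\circ F$ over all interpolants $F$?}
\end{itemize}
The answer to $(**)$ settles $(*)$ unless it is exactly $1$.

When $E=\C I$, the reduction of $(*)$ to the symmetrized polydisc is well understood.
For non-derogatory data it is due to Agler--Young \cite{AY} and Costara \cite{Costara}.
Derogatory data impose conditions on derivatives. These were found by
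Nikolov--Pflug--Thomas \cite{NPT} for $n\leq3$ and by Nikolov--Thomas--Tran \cite{NTT} in
general, and Andrist \cite{Andrist} proved that they suffice for a global lift.

The next structure is $E^{1,n}:=\{[w]\oplus zI_{n-1}:z,w\in\C\}$. We denote its structured
singular value by $\mu$ and its ball by $\Omega_{1,n}$. As in \cite{Bharali}, write
\[
 A=\begin{bmatrix}a&c\\ b&A^\bullet\end{bmatrix},\quad A^\bullet\in\C^{(n-1)\times(n-1)},
 \qquad \pi_n(A):=(x_1,\dots,x_n,y_1,\dots,y_{n-1}).
\]
Here $x_k$ is the sum of the principal $k\times k$ minors of $A$ that involve the first row,
and $y_k$ is the sum of the others. Then
\begin{equation}\label{E:det}
 \det\big(I-A([w]\oplus zI)\big)=1+\sum_{k=1}^{n-1}(-1)^ky_kz^k-w\sum_{k=0}^{n-1}(-1)^kx_{k+1}z^k .
\end{equation}
Hence $\mu=\nu\circ\pi_n$, where $1/\nu(x,y)$ is the infimum of $\max(|z|,|w|)$ over the zeros of the
right-hand side. The \emph{$\mu_{1,n}$-quotient} is $\E_n:=\{\nu<1\}$. We call $A$
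\emph{controllable} if $b$ is a cyclic vector of $A^\bullet$.

\begin{result}[Bharali, {\cite[Theorem~1.2]{Bharali}}]\label{R:bharali}
If $W_1,\dots,W_M\in\Omega_{1,n}$ are controllable, then $(*)$ is solvable if and only if some
holomorphic $f:\D\to\E_n$ satisfies $f(\zt_j)=\pi_n(W_j)$ for all $j$.
\end{result}

The case $n=2$ goes back to Abouhajar--White--Young \cite[Section~9]{AWY}, who also found a
first-derivative condition at diagonal matrices. Later work has concerned the quotient domains
themselves: their geometry and function theory \cite{Zap, GMPP}, and interpolation into them for
$3\times3$ structures \cite{KMP}. The criterion of Bercovici--Foias--Tannenbaum \cite{BFT}
is of a different kind, as it requires a search over conjugates of the data. We know of no earlier
reduction to $\E_n$ that covers all data when $n\geq3$. Ours uses the following notion.

\begin{definition}\label{D:adm}
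For $W\in\Mn$ and $k\geq1$, let $N_k(W)\subseteq\C^{2n-1}$ be the span of the partial derivatives
of $\pi_n$ at $W$ of orders $1,\dots,k$. Put $N_0(W):=0$ and
$\gr(W):=\bigoplus_{k=1}^nN_k(W)/N_{k-1}(W)$.
A holomorphic map $f:\D\to\C^{2n-1}$ is \emph{admissible} if, for every $j$,
\[
 f(\zt_j)=\pi_n(W_j)\quad\text{and}\quad f^{(k)}(\zt_j)\in N_k(W_j),\ \ 1\leq k\leq n-1 .
\]
Its \emph{leading jet} at $\zt_j$ is
$\big(f^{(k)}(\zt_j)/k!\bmod N_{k-1}(W_j)\big)_{k=1}^n\in\gr(W_j)$.
\end{definition}

We shall see that $N_n(W)=\C^{2n-1}$, so the leading jet is well defined. The spaces $N_k(W)$ can be
read off from minors of $zI-W$; see Section~\ref{S:prelim}. For example, at $W=0$ the conditions say that
$x_k$ and $y_k$ vanish to order at least $k$.

Let $\Res(x,y)$ be the resultant of the characteristic polynomials of $A$ and $A^\bullet$, where
$\pi_n(A)=(x,y)$. It is a nonzero polynomial in $(x,y)$. Our first result is:

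\begin{theorem}\label{T:all}
Let $n\geq2$, and let $W_1,\dots,W_M\in\Mn$ be arbitrary.
\begin{enumerate}[1)]
\item If $F$ is an interpolant, then $\pi_n\circ F$ is admissible.
\item For each $W$ there is an open set $U(W)\subseteq\gr(W)$, which contains the complement of an algebraic
hypersurface and is all of $\gr(W)$ if $\pi_n$ is a submersion at $W$, such that the following holds.
Let $f$ be admissible, with leading jet in $U(W_j)$ at each $\zt_j$. If $\Res\circ f\not\equiv0$, or if all
the $W_j$ are controllable, then $f=\pi_n\circ F$ for an interpolant $F$.
\item With no hypothesis on the data,
\[
 \inf_{F\ \mathrm{interpolant}}\ \sup_{\D}\mu\circ F\;=\;\min_{f\ \mathrm{admissible}}\ \sup_{\D}\nu\circ f ,
\]
and polynomial interpolants give the same infimum. In particular, an interpolant with
$\sup_\D\mu\circ F<1$ exists if and only if some admissible map has relatively compact range in $\E_n$.
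\end{enumerate}
\end{theorem}

Since $\pi_n$ is a submersion at every controllable matrix, part~(2) contains Result~\ref{R:bharali}.
Part~(3) reduces $(**)$ to $\C^{2n-1}$ for all data. It does not decide $(*)$ when the optimal value is
exactly $1$, and the next proposition shows that no conditions imposed node by node can do so.
A \emph{local lift of $f$ through $W_j$} is a holomorphic germ $F_j$ at $\zt_j$ with
$\pi_n\circ F_j=f$ and $F_j(\zt_j)=W_j$.

\begin{proposition}\label{P:sharp}
For every $n\geq2$ there are two-point data in $\Omega_{1,n}$ for which $(*)$ has no solution, although
some holomorphic $f:\D\to\E_n$ has a local lift through $W_j$ at both nodes.
\end{proposition}

Both this proposition and the need for the sets $U(W)$ (Remark~\ref{Rem:U}) are departures from
the case $E=\C I$.

Our second result answers the question, raised in \cite{Bharali}, of what happens for
other structures. Let $E\neq\C I$ be a self-adjoint subalgebra of $\Mn$ containing $I$. This covers every
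combination of repeated complex scalar blocks and square full blocks, repeated or not.
Fix a basis $e_1,\dots,e_d$ of $E$. Let $\Pi_E(A)$ be the list of traces of all words of length at most $n^2$ in
$A,e_1,\dots,e_d$, and put $\E_E:=\Pi_E(\Omega_E)$. A map into $\E_E$ is holomorphic if its components are.
Call $A$ \emph{irreducible} if $A$ and $E$ generate the algebra $\Mn$, and \emph{reducible} otherwise.
Local lifts are defined as before, with $\Pi_E$ in place of $\pi_n$.

\begin{theorem}\label{T:blocks}
Let $E$ be as above, and let $W_1,\dots,W_M\in\Omega_E$.
\begin{enumerate}[1)]
\item The reducible matrices form a proper algebraic subset of $\Mn$.
\item Let $f:\D\to\E_E$ be holomorphic, with $f(\zt_j)=\Pi_E(W_j)$ for all $j$. Suppose that $f(\D)$ contains
the image of an irreducible matrix. Then $f=\Pi_E\circ F$ for a solution $F$ of $(*)$ if and only if $f$ has a
local lift through each reducible $W_j$.
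\item If all the $W_j$ are irreducible, then $(*)$ is solvable if and only if some holomorphic
$f:\D\to\E_E$ satisfies $f(\zt_j)=\Pi_E(W_j)$ for all $j$.
\end{enumerate}
\end{theorem}

Part~(2) is the analogue of Andrist's local-to-global theorem. The use of a categorical quotient was
proposed in \cite[Remark~4.1]{Bharali}. However, the sums of principal minors suggested there
cannot replace $\Pi_E$; see Remark~\ref{Rem:minors}.

The main step towards Theorem~\ref{T:all} is Proposition~\ref{P:initial}. It says that, at \emph{every}
matrix $W$, suitable affine combinations of the components of $\pi_n$ have algebraically independent
lowest-order terms. For the invariants of a simple Lie algebra at a nilpotent element, this property
was studied by Panyushev--Premet--Yakimova \cite{PPY} under the name of good generating systems.

\section{Some Preliminary Lemmas}\label{S:prelim}

Let $\chi_A(z):=\det(zI-A)$ and $\chi(A):=(\chi_A,\chi_{A^\bullet})$. With $y_n:=0$, we have
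\[
 \chi(A)=(z^n,z^{n-1})+\Big(\sum_{k=1}^n(-1)^k(x_k+y_k)z^{n-k},\ \sum_{k=1}^{n-1}(-1)^ky_kz^{n-1-k}\Big).
\]
The last term identifies $\C^{2n-1}$ linearly with
\[
 \mathcal P:=\{(u,v)\in\C[z]^2:\deg u<n,\ \deg v<n-1\},
\]
and we use this identification freely. Thus $N_k(W)$ is spanned by the following pairs. Delete $l$ rows and
$l$ columns of $zI-W$, where $1\leq l\leq k$. Pair the resulting minor with the corresponding minor of
$zI-W^\bullet$, or with $0$ if the first row or column was deleted.

We need Bharali's normal form. Put $\Gamma(A):=[\,b\ \ A^\bullet b\ \cdots\ (A^\bullet)^{n-2}b\,]$.

\begin{result}[{\cite[Lemma~2.3 and the proof of Lemma~2.4]{Bharali}}]\label{R:section}
There is a polynomial map $B:\C^{2n-1}\to\Mn$ with $\pi_n\circ B=\mathrm{id}$ such that every controllable $A$
satisfies
\[
 A=(1\oplus\Gamma(A))\,B(\pi_n(A))\,(1\oplus\Gamma(A))^{-1}.
\]
\end{result}

The map $\pi_n$ is invariant under conjugation by matrices $1\oplus G$. So a conjugate of $B$ is a section of
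$\pi_n$ through any given controllable matrix, and $\pi_n$ is a submersion there.

\begin{lemma}\label{L:basic}
\begin{enumerate}[a)]
\item $N_n(W)=\C^{2n-1}$ for every $W$.
\item The function $\nu$ is continuous, and the sets $\{\nu\leq r\}$ are compact.
\item If $\Res(\pi_n(A))\neq0$, then $A$ is controllable.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If a linear functional $\ell$ annihilates $N_n(W)$, then $\ell\circ\pi_n$ is constant, as its degree
is at most $n$. Since $\pi_n$ is onto, $\ell=0$.

b) Let $r>0$. The polynomial \eqref{E:det} has no zero in the closed bidisc of radius $1/r$ exactly when $\nu<r$;
this is an open condition. It has no zero in the open bidisc exactly when $\nu\leq r$; this is a closed condition by
Hurwitz's theorem, since its constant term is $1$. So $\nu$ is continuous. Since $I$ and $0\oplus I_{n-1}$
belong to $E^{1,n}$, the roots of $\chi_A$ and $\chi_{A^\bullet}$ have modulus at most $\mu(A)$.
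Hence $\{\nu\leq r\}$ is bounded.

c) If $b$ is not cyclic, some left eigenvector $v$ of $A^\bullet$ satisfies $vb=0$. Then $(0,v)$ is a left
eigenvector of $A$ with the same eigenvalue.
\end{proof}

The next lemma is where we use that $\chi$ consists of only \emph{two} determinants.

\begin{lemma}\label{L:minors}
For $1\leq k\leq n$, let $V_k$ be a complex vector space of dimension at most $2$. Let $\Phi_k:\Mn\to V_k$ be a map
whose components are linear combinations of $k\times k$ minors and whose values span $V_k$. Then the derivative
of $\Phi=(\Phi_1,\dots,\Phi_n)$ is surjective on a nonempty Zariski-open subset of $\Mn$.
\end{lemma}
\begin{proof}
It suffices to find one such point. For $\xi=(u,v)\in\C^n\times\C^n$ put $[\xi]:=uv^T$, and let
\[
 \omega_k(\xi_1,\dots,\xi_k):=\Phi_k([\xi_1]+\dots+[\xi_k]).
\]
This function is symmetric in the $\xi_i$. By the Cauchy--Binet formula, it is linear in each of the $2k$ vectors
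$u_i,v_i$, and
\begin{equation}\label{E:CB}
 \Phi_k\Big(\sum_{i=1}^ns_i[\xi_i]\Big)=\sum_{i_1<\dots<i_k}s_{i_1}\cdots s_{i_k}\,
 \omega_k(\xi_{i_1},\dots,\xi_{i_k}),\qquad s_i\in\C.
\end{equation}
Every matrix is a sum of $n$ matrices $[\xi_i]$, so the values of $\omega_k$ span $V_k$.

\smallskip
\noindent\textbf{Claim.} \emph{The derivative of $\omega_k$ with respect to $\xi_k$ is onto $V_k$ at a generic point.}

By linearity in $u_k$, the range of this derivative contains the value of $\omega_k$. This settles the case
$\dim V_k\leq1$. If $\dim V_k=2$, write $\omega_k=(\alpha,\beta)$. The polynomials $\alpha,\beta$ are linearly
independent, so $\alpha/\beta$ is not constant. By symmetry, it depends on some coordinate $s$ of $\xi_k$.
Then $\beta\,\partial_s\alpha-\alpha\,\partial_s\beta\not\equiv0$, so $\omega_k$ and $\partial_s\omega_k$ are generically
independent. This proves the claim.

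\smallskip
Since $\omega_k$ does not involve $\xi_{k+1},\dots,\xi_n$, the map $\omega=(\omega_1,\dots,\omega_n)$ has a
block-triangular derivative. By the claim, this derivative is onto at some point $\xi^0$. By \eqref{E:CB}, the maps
\[
 (\xi_1,\dots,\xi_n)\longmapsto
 \Big(\varepsilon^{-k(k+1)/2}\,\Phi_k\Big(\sum_{i}\varepsilon^i[\xi_i]\Big)\Big)_{k=1}^n
\]
are polynomial in $\varepsilon$ and reduce to $\omega$ at $\varepsilon=0$. So their derivative at $\xi^0$ is onto for
small $\varepsilon\neq0$. By the chain rule, $D\Phi$ is onto at $\sum_i\varepsilon^i[\xi^0_i]$.
\end{proof}

Let $\hol$ be the ring of convergent power series in a variable $t$.

\begin{lemma}\label{L:module}
For $A\in\hol^{n\times n}$, define the following subsets of $\hol[z]^2$:
\[
 \mathscr T:=\{D\chi(A)Y:Y\in\hol^{n\times n}\},\qquad
 \mathscr K:=\chi_A\hol[z]\oplus\chi_{A^\bullet}\hol[z].
\]
The $\hol[z]$-module generated by $\mathscr T$ is $\mathscr T+\mathscr K$.
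\end{lemma}
\begin{proof}
Put $S:=zI-A$. Then $-D\chi(A)Y$ equals
\[
 \delta(Y):=\big(\tr(\adj(S)Y),\ \tr(\adj(S^\bullet)Y^\bullet)\big),
\]
and this formula extends $\delta$ to an $\hol[z]$-linear map on $\hol[z]^{n\times n}$.
If the first row of $Y$ is zero, then $(SY)^\bullet=S^\bullet Y^\bullet$, and so
\[
 z\delta(Y)-\delta(AY)=\delta(SY)=(\chi_A\tr Y,\ \chi_{A^\bullet}\tr Y^\bullet).
\]
If all the other rows of $Y$ are zero, then $(YS)^\bullet=0$, and so
\[
 z\delta(Y)-\delta(YA)=\delta(YS)=(\chi_A\tr Y,\ 0).
\]
Every $Y$ is a sum of matrices of these two kinds. Hence $\mathscr T+\mathscr K$ is stable under multiplication by $z$.
Taking for $Y$ the matrix units $E_{22}$ and $E_{11}$ shows that $\mathscr K$ lies in the module generated by $\mathscr T$.
\end{proof}

To patch local lifts we use a standard construction, the modification of a vector bundle at finitely many points.

\begin{lemma}\label{L:patch}
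For each $j$, let $\Gamma_j$ be a holomorphic germ at $\zt_j$ with values in $\C^{m\times m}$ and
$\det\Gamma_j\not\equiv0$. There is an entire $H:\C\to\C^{m\times m}$, invertible away from the nodes, such that
each $H\Gamma_j^{-1}$ extends holomorphically to $\zt_j$ with value $I$.
\end{lemma}
\begin{proof}
Choose $N$ so that every $(\zt-\zt_j)^N\Gamma_j^{-1}$ is holomorphic at $\zt_j$. Let $\Lambda$ be the $\C[\zt]$-module
of polynomial rows $v$ such that $v\Gamma_j^{-1}$ is holomorphic at $\zt_j$ for all $j$. It contains
$\prod_j(\zt-\zt_j)^N\C[\zt]^m$. So it is free of rank $m$, and a matrix $H_0$ whose rows form a basis is
invertible away from the nodes.

Choose a polynomial matrix $P$ with $P-\Gamma_j=O((\zt-\zt_j)^{N+1})$ for all $j$. Then $P\Gamma_j^{-1}$ is holomorphic
at $\zt_j$ with value $I$. Hence $P=CH_0$ for a polynomial matrix $C$, and $C(\zt_j)$ is the inverse of
$(H_0\Gamma_j^{-1})(\zt_j)$. Take $H:=e^{\Psi}H_0$, where $\Psi$ is a polynomial matrix with $e^{\Psi(\zt_j)}=C(\zt_j)$.
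\end{proof}

Theorem~\ref{T:blocks} requires two further known results.

\begin{result}[Procesi \cite{Procesi}, Razmyslov \cite{Raz}]\label{R:traces}
The trace of any word in finitely many complex $n\times n$ matrices is a universal polynomial in the traces of
words of length at most $n^2$.
\end{result}

\begin{result}[M.~Artin; see \cite{Gur}]\label{R:brauer}
Every finite-dimensional central simple algebra over the field $\mathcal M$ of meromorphic functions on $\D$ is
isomorphic to a full matrix algebra over $\mathcal M$.
\end{result}

One way to see the latter is as follows. Off a discrete set, such an algebra defines a holomorphic bundle of
matrix algebras. The bundle extends across that set because the field of convergent Laurent series has trivial
Brauer group. The extension is trivial by Grauert's theorem \cite{Grauert}.

\section{The Initial Form of $\pi_n$}\label{S:initial}

Fix $W\in\Mn$ and abbreviate $N_k(W)$ to $N_k$. Write
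\[
 \chi(W+X)=\chi(W)+\sum_{k=1}^n\Phi_k(X),
\]
where $\Phi_k:\Mn\to\mathcal P$ is homogeneous of degree $k$. Then $N_k$ is spanned by the values of
$\Phi_1,\dots,\Phi_k$. By the expansion of the determinant of a sum, the components of $\Phi_k(X)$ are linear
combinations of $k\times k$ minors of $X$. The \emph{initial form} of $\pi_n$ at $W$ is the map
\[
 \ini_W:\Mn\longrightarrow\gr(W),\qquad \ini_W(X):=\big(\Phi_k(X)\bmod N_{k-1}\big)_{k=1}^n .
\]

\begin{proposition}\label{P:initial}
For every $W$, the derivative of $\ini_W$ is surjective at some point.
\end{proposition}

Lemma~\ref{L:minors} does not apply directly, because $N_k/N_{k-1}$ can have large dimension. We therefore
pass to $\C[z]$-modules, which need only two generators.

\begin{proof}
\textbf{Step 1.} \emph{Choice of the point.}
Let $L_k\subseteq\C[z]^2$ be the $\C[z]$-module generated by $N_k$. Then $L_0=0$, and $L_n=\C[z]^2$ by
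Lemma~\ref{L:basic}(a). Each $L_k$ is free of rank at most $2$. So, for $\lambda\in\C$, the space
\[
 V_k(\lambda):=L_k/\big(L_{k-1}+(z-\lambda)L_k\big)
\]
has dimension at most $2$. It is spanned over $\C$ by the classes of the values of $\Phi_k$.
Apply Lemma~\ref{L:minors} for each of the finitely many roots $\lambda$ of $\chi_W\chi_{W^\bullet}$.
We obtain a matrix $X$ such that, for all these $\lambda$, the map
\begin{equation}\label{E:onto}
 \Mn\longrightarrow\bigoplus_{k=1}^nV_k(\lambda),\qquad Y\longmapsto\big(D\Phi_k(X)Y\big)_{k=1}^n,
\end{equation}
is surjective.

\smallskip
\noindent\textbf{Step 2.} \emph{The tangent module along $A:=W+tX$.}
Let $\mathscr T,\mathscr K$ be as in Lemma~\ref{L:module}, and let $\mathscr S:=\mathscr T+\mathscr K$. Define
\[
 \mathscr L:=\Big\{\sum_{i\geq0}t^ig_i\in\hol[z]^2:\ g_{k-1}\in L_k\ \text{for }1\leq k\leq n\Big\}.
\]
This is an $\hol[z]$-module, because the $L_k$ increase. Since
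\begin{equation}\label{E:Dchi}
 D\chi(A)Y=\sum_{k=1}^nt^{k-1}D\Phi_k(X)Y ,
\end{equation}
we have $\mathscr T\subseteq\mathscr L$. Lemma~\ref{L:module} then gives $\mathscr S\subseteq\mathscr L$.
We claim that $\mathscr S=\mathscr L$.

The map $\sum t^ig_i\mapsto(g_{k-1}\bmod L_{k-1})_{k=1}^n$ identifies $\mathscr L/t\mathscr L$ with
$\bigoplus_kL_k/L_{k-1}$. Consider the $\C[z]$-module $Q:=\mathscr L/(\mathscr S+t\mathscr L)$.
Since $\chi_A\chi_{A^\bullet}\mathscr L\subseteq\mathscr K$, the polynomial $\chi_W\chi_{W^\bullet}$ annihilates $Q$.
For each of its roots $\lambda$, \eqref{E:Dchi} shows that $Q/(z-\lambda)Q$ is the cokernel of \eqref{E:onto},
which is zero. So multiplication by $\chi_W\chi_{W^\bullet}$ on $Q$ is both surjective and zero. Hence $Q=0$, that is,
$\mathscr L=\mathscr S+t\mathscr L$.

As $\chi_A$ and $\chi_{A^\bullet}$ are monic, $\hol[z]^2/\mathscr K$ is finitely generated over the Noetherian local ring $\hol$.
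So is its subquotient $\mathscr L/\mathscr S$. Nakayama's lemma now gives $\mathscr L=\mathscr S$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Let $v\in N_k$, where $1\leq k\leq n$. Then $t^{k-1}v\in\mathscr L=\mathscr T+\mathscr K$. The two components of
$t^{k-1}v$, and of any element of $\mathscr T$, have degrees in $z$ less than $n$ and $n-1$ respectively. The only element of
$\mathscr K$ with this property is $0$. Thus $t^{k-1}v=D\chi(A)Y(t)$ for some $Y(t)=\sum t^iY_i$.

Compare the coefficients of $t^{l-1}$, using \eqref{E:Dchi}. The terms $D\Phi_{l-i}(X)Y_i$ with $i\geq1$ lie
in $N_{l-1}$. So, modulo $N_{l-1}$, the vector $D\Phi_l(X)Y_0$ equals $v$ if $l=k$, and $0$ otherwise.
Hence the range of $D\ini_W(X)$ contains every summand of $\gr(W)$.
\end{proof}

Define $U(W)$ to be the image under $\ini_W$ of the set where $D\ini_W$ is surjective. It is open and nonempty.
It is also constructible, by Chevalley's theorem, so it contains the complement of an algebraic hypersurface.
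If $\pi_n$ is a submersion at $W$, then $\ini_W$ is a surjective linear map and $U(W)=\gr(W)$.

\begin{proposition}\label{P:local}
Let $f$ be a holomorphic germ at $0$ with $f(0)=\pi_n(W)$ and $f^{(k)}(0)\in N_k$ for $1\leq k\leq n-1$. If its
leading jet lies in $U(W)$, then $f$ has a local lift through $W$.
\end{proposition}
\begin{proof}
Choose complements $N_k=N_{k-1}\oplus N_k'$. This identifies $\gr(W)$ with $\C^{2n-1}=\bigoplus_kN_k'$.
Let $p_k$ be the projection onto $N_k'$, and put
\[
 h(t,X):=\sum_{k=1}^nt^{-k}p_k\big(\pi_n(W+tX)-\pi_n(W)\big),\qquad
 g(t):=\sum_{k=1}^nt^{-k}p_k\big(f(t)-\pi_n(W)\big).
\]
Since $p_k$ annihilates $N_{k-1}$, the map $h$ is polynomial and $g$ is holomorphic at $0$. Moreover
$h(0,\cdot)=\ini_W$, and $g(0)$ is the leading jet of $f$. By hypothesis, $g(0)=h(0,X_0)$ at a point $X_0$ where
$D_Xh(0,X_0)$ is onto. The implicit function theorem gives a holomorphic germ $X(t)$ with $h(t,X(t))=g(t)$.
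Then $W+tX(t)$ is a local lift.
\end{proof}

\section{Proofs of the Main Theorems}\label{S:main}

\begin{proof}[The proof of Theorem~\ref{T:all}]
\textbf{1)} By the chain rule, $(\pi_n\circ F)^{(k)}(\zt_j)$ is a linear combination of partial derivatives of
$\pi_n$ at $W_j$ of orders $1,\dots,k$.

\smallskip
\noindent\textbf{2)} Proposition~\ref{P:local} gives a local lift $F_j$ through each $W_j$. Under either hypothesis,
$F_j$ is controllable on a punctured neighbourhood of $\zt_j$; for the first one, use Lemma~\ref{L:basic}(c).
Let $H$ be given by Lemma~\ref{L:patch} for the germs $\Gamma_j:=\Gamma\circ F_j$. Away from the nodes, define
\[
 F:=(1\oplus H)\,(B\circ f)\,(1\oplus H)^{-1}.
\]
Then $\pi_n\circ F=f$. Near $\zt_j$, Result~\ref{R:section} gives
\[
 F=(1\oplus H\Gamma_j^{-1})\,F_j\,(1\oplus H\Gamma_j^{-1})^{-1}.
\]
So $F$ extends holomorphically to $\zt_j$ with value $W_j$. Note that $F$ is entire if $f$ is.

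\smallskip
\noindent\textbf{3)} Bounded admissible maps exist: apply part~(1) to a polynomial interpolant. By
Lemma~\ref{L:basic}(b) and Montel's theorem, the minimum on the right is attained, say by $f$, with value $r_0$.
By part~(1), the infimum on the left is at least $r_0$.

Let $r>r_0$. The set $K:=\{\nu\leq r_0\}$ is a compact subset of the open set $\{\nu<r\}$.
Approximate $f(\rho\,\cdot)$ by Taylor polynomials and let $\rho\uparrow1$. This gives polynomial maps $g$ such that
$g(\overline\D)$ lies in an arbitrarily small neighbourhood of $K$, and whose $n$-jets at the nodes are
arbitrarily close to those of $f$.

Each $U(W_j)$ is dense. So, arbitrarily close to the $n$-jet of $f$ at $\zt_j$, there is an $n$-jet satisfying
the conditions of Definition~\ref{D:adm} whose leading jet is in $U(W_j)$. We can give $g$ these jets by adding a
Hermite interpolation polynomial of degree less than $M(n+1)$, which is arbitrarily small on $\overline\D$.
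Finally, add $\eta\prod_j(\zt-\zt_j)^{n+1}$, with $\eta\in\C^{2n-1}$ small and chosen so that $\Res\circ g$ is
nonzero at some fixed point other than the nodes.

We now have an admissible polynomial map $g$ that satisfies the hypotheses of part~(2), with $\nu\circ g<r$ on
$\overline\D$. It lifts to an entire interpolant $F$ with $\mu\circ F<r$ on $\overline\D$. A Taylor polynomial of
$F$ of high degree, corrected at the nodes by Lagrange interpolation, satisfies the same inequality.
This proves the formula. The last assertion follows from it and Lemma~\ref{L:basic}(b).
\end{proof}

\begin{proof}[The proof of Proposition~\ref{P:sharp}]
Let $J$ be the $n\times n$ matrix with ones on the subdiagonal and zeros elsewhere. Take
\[
 (\zt_1,W_1)=(0,J),\qquad(\zt_2,W_2)=(\tfrac12,\,J^T+\tfrac12E_{11}),\qquad f(\zt)=(\zt,0,\dots,0).
\]
Then $f(\D)\subset\E_n$, and $J+\zt E_{11}$ and $J^T+\zt E_{11}$ are the required local lifts.

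Suppose that $F$ solves $(*)$, and let $a,b,c,F^\bullet$ be its blocks. Fix $z\in\D$. For $|w|\leq1$,
\[
 0\neq\det\big(I-F([w]\oplus zI)\big)=\det(I-zF^\bullet)\,(1-w\psi_z),\qquad
 \psi_z:=a+zc(I-zF^\bullet)^{-1}b .
\]
So $\psi_z$ is a holomorphic self-map of $\D$. It fixes $0$ and $\frac12$, hence $\psi_z(\zt)\equiv\zt$.
As $z$ is arbitrary, $c(F^\bullet)^kb\equiv0$ for all $k\geq0$. But $F$ is controllable near $0$, so $c$ vanishes
near $0$, and therefore on $\D$. This contradicts $c(\frac12)\neq0$.
\end{proof}

\begin{remark}\label{Rem:U}
The condition on leading jets in Theorem~\ref{T:all}(2) cannot be dropped, even locally. Let $n=3$ and
$W=E_{21}+E_{13}$, so that $\pi_3(W)=0$. Let $f$ have components $x_1=x_2=y_1=0$ and $x_3=y_2=t^3$.
Then $f$ is admissible at $0$, and $\Res\circ f\not\equiv0$.

A local lift through $W$ would have $a=0$ and $cb=0$. Conjugate it by $1\oplus G$, where the columns of $G$ are $b$
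and $(0,1/c_2)^T$; note that $G(0)=I$. The lift becomes
\[
 \begin{bmatrix}0&0&1\\1&\alpha&\beta\\0&\gamma&-\alpha\end{bmatrix},\qquad \alpha(0)=\beta(0)=\gamma(0)=0 .
\]
Then $\gamma=x_3=t^3$ and $-\alpha^2-\beta\gamma=y_2=t^3$. So $\alpha^2=-t^3(1+\beta)$ vanishes to odd order,
which is impossible.
\end{remark}

We turn to general structures. Here there is no normal form like $B$, and we construct a first lift from its
traces, by the classical method of invariant lattices. We use the following standard fact.
\begin{itemize}
\item[$(\dagger)$] \emph{If two $n$-dimensional representations of an algebra over a field $K$ have the same traces, and
one of them is onto $K^{n\times n}$, then they are conjugate.}
\end{itemize}
Indeed, a nonzero Gram determinant for the trace form shows that both are onto. Both kernels then equal the
radical of that form, and the Skolem--Noether theorem applies.

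\begin{proof}[The proof of Theorem~\ref{T:blocks}]
\textbf{1)} Reducibility says that the words in $A,e_1,\dots,e_d$ span a space of dimension less than $n^2$, which is
an algebraic condition. Let $P\in E$ be nonscalar. In a generic basis, all entries of $P$ are nonzero.
If $A$ is diagonal in that basis, with distinct eigenvalues, then $A$ and $P$ generate all the matrix units.

\smallskip
\noindent\textbf{2)} Necessity is clear. For sufficiency, note first that $\Pi_E(A)$ determines
$\tr(A\Delta)^k$ for all $\Delta\in E$ and all $k$, by Result~\ref{R:traces}. So it determines $\det(I-A\Delta)$, and
hence $\mu_E(A)$. Every lift of $f$ therefore takes values in $\Omega_E$.

\smallskip
\noindent\textbf{Step 1.} \emph{A meromorphic lift.}
Let $\mathcal A:=\C\langle X,X_1,\dots,X_d\rangle$ be the free algebra. For each $\zt\in\D$, choose any $A_\zt$ with
$\Pi_E(A_\zt)=f(\zt)$, taking $A_{\zt_0}$ irreducible for some $\zt_0$. Let $\rho_\zt:\mathcal A\to\Mn$ send $X$ to $A_\zt$ and
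$X_i$ to $e_i$. By Result~\ref{R:traces}, the function $\tau(p)(\zt):=\tr\rho_\zt(p)$ is holomorphic on $\D$ for every
$p\in\mathcal A$.

Choose words $w_1,\dots,w_{n^2}$ whose images under $\rho_{\zt_0}$ form a basis, and put
$\gamma:=\det[\tau(w_iw_j)]$. Then $\gamma(\zt_0)\neq0$. Wherever $\gamma(\zt)\neq0$, the $\rho_\zt(w_i)$ form a basis, and
Cramer's rule gives
\[
 \rho_\zt(p)=\sum_ic_i(p)(\zt)\,\rho_\zt(w_i),\qquad\text{with }\gamma\,c_i(p)\text{ holomorphic on }\D .
\]
Let $\mathcal B$ be the $\mathcal M$-algebra with basis $\beta_1,\dots,\beta_{n^2}$ and products
$\beta_i\beta_j:=\sum_kc_k(w_iw_j)\beta_k$. Put $\sigma(p):=\sum_ic_i(p)\beta_i$. The following assertions hold because
they hold after evaluation at every point where $\gamma\neq0$:
\begin{itemize}
\item $\mathcal B$ is associative and unital, and $\sigma:\mathcal A\to\mathcal B$ is a unital homomorphism;
\item $e_i\mapsto\sigma(X_i)$ defines a unital homomorphism $\theta:E\to\mathcal B$;
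\item left multiplication by $\sigma(p)$ on $\mathcal B$ has trace $n\tau(p)$;
\item the natural map $\mathcal B\otimes\mathcal B^{\rm op}\to\operatorname{End}_{\mathcal M}\mathcal B$ has nonzero determinant.
\end{itemize}
By the last assertion, $\mathcal B$ is central simple. By Result~\ref{R:brauer}, we may identify it with
$\mathcal M^{n\times n}$. Then $\tr\sigma(p)=\tau(p)$.

\smallskip
\noindent\textbf{Step 2.} \emph{Removing the poles.}
The entries of all the $\sigma(p)$ have a common holomorphic denominator $q\not\equiv0$, namely $\gamma$ times a
common denominator for the $\beta_i$. Let $\mathcal V$ be the sheaf of $\hol_\D$-modules generated by the columns of all
the $\sigma(p)$. It is stable under $\sigma(\mathcal A)$, and
\[
 \hol_\D^n\subseteq\mathcal V\subseteq q^{-1}\hol_\D^n .
\]
So its stalks are free of rank $n$, and it equals $\hol_\D^n$ off a discrete set. It is therefore a holomorphic
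vector bundle, which is trivial on $\D$. In a global frame, every $\sigma(p)$ is holomorphic.

The algebra $E$ is a direct sum of full matrix algebras; let $e^s_{kl}$ be matrix units for the $s$-th summand.
The range of the idempotent $\theta(e^s_{11})$ is a trivial bundle of rank $\tr e^s_{11}$. Apply the maps
$\theta(e^s_{k1})$ to a frame of this bundle, for all $s$ and $k$. This gives a global frame in which $\theta$ is constant,
with the same multiplicities as the inclusion $E\subseteq\Mn$. After a further constant change of frame,
$\sigma(X_i)=e_i$ for all $i$. Then $F_0:=\sigma(X)$ is holomorphic on $\D$, and $\Pi_E\circ F_0=f$.

\smallskip
\noindent\textbf{Step 3.} \emph{Matching the data.}
If $W_j$ is irreducible, $(\dagger)$ shows that $W_j=GF_0(\zt_j)G^{-1}$ for some $G$ commuting with $E$.
Then $GF_0G^{-1}$ is a local lift through $W_j$. Together with the hypothesis, this gives a local lift $F_j$ for every $j$.

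Now apply $(\dagger)$ over the field of meromorphic germs at $\zt_j$, in which $\gamma\neq0$. We get
$F_j=\Gamma_jF_0\Gamma_j^{-1}$, where $\Gamma_j$ takes values in the commutant $E'$ of $E$ and $\det\Gamma_j\not\equiv0$.
After multiplying by a power of $\zt-\zt_j$, we may assume that $\Gamma_j$ is holomorphic.

The algebra $E'$ is also a direct sum of full matrix algebras. Applying Lemma~\ref{L:patch} in each summand gives an
$E'$-valued map $H$ with the properties stated there. Put $F:=HF_0H^{-1}$ away from the nodes. Then $\Pi_E\circ F=f$,
and near $\zt_j$ we have
\[
 F=(H\Gamma_j^{-1})\,F_j\,(H\Gamma_j^{-1})^{-1}.
\]
So $F$ extends to a solution of $(*)$.

\smallskip
\noindent\textbf{3)} If $F$ solves $(*)$, take $f=\Pi_E\circ F$. The converse is a special case of part~(2).
\end{proof}

Our last remark explains why Theorem~\ref{T:blocks} uses traces of words.

\begin{remark}\label{Rem:minors}
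The coefficients of $\det(I-A\Delta)$ do not suffice in general, even for generic data. Let $E$ be the algebra of
diagonal $3\times3$ matrices, so that these coefficients are, up to sign, the principal minors. If $A\in\Omega_E$,
each principal submatrix has spectral radius less than $1$. So the principal minors are bounded on $\Omega_E$.

Put $u:=a_{12}a_{23}a_{31}$ and $v:=a_{13}a_{32}a_{21}$. Both $u+v$ and $uv$ are polynomials in the principal minors.
Hence $|u|\leq C$ on $\Omega_E$ for some constant $C$. Choose $W\in\Omega_E$ with $u(W)\neq v(W)$, and consider the data
$(0,W)$ and $(\zt_2,W^T)$, where
\[
 0<|\zt_2|<|u(W)-v(W)|/(2C).
\]
The two matrices have the same principal minors, so a constant disc interpolates these. But $u(W^T)=v(W)$, and the
Schwarz lemma applied to $u\circ F$ shows that $(*)$ has no solution. For all nearby matrices, the same obstruction
persists, while a nearly constant disc still interpolates the principal minors.
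\end{remark}

\end{document}
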